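\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}

\title[Almost fixed points without the classification]
{Jordan property and almost fixed points without the classification of finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57S17, 20D60}

\begin{document}

\begin{abstract}
Let a finite group act effectively on a connected topological $n$-manifold with
finitely generated homology, in such a way that each element has a fixed point.
Mundet i Riera proved that some subgroup of bounded index is abelian, is generated by
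$[n/2]$ elements, and has a fixed point. We give a proof that avoids the classification
of finite simple groups, the theorem on the number of stabilizers of $p$-group actions,
and the linearization theorem of Dotzel and Hamrick. Besides classical Smith theory and
textbook group theory, it uses one result of Csik\'os, Pyber and Szab\'o on actions of
the groups $\ZZ/p\rtimes\ZZ/k$. For smooth actions that result is not needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
In this paper actions are continuous, and manifolds are topological, possibly noncompact
and possibly with boundary. An action has the {\it weak fixed point property} if each
element of the group fixes some point. Our purpose is to simplify the proof of the
following theorem of Mundet i Riera \cite[Theorem 1.6]{M}.

\begin{theorem}
\label{thm:main}
Let $X$ be a connected $n$-manifold with $H_*(X;\ZZ)$ finitely generated. There is a
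constant $C$ such that every finite group $G$ acting effectively on $X$ with the weak
fixed point property has an abelian subgroup of index at most $C$ which can be generated
by $[n/2]$ elements and has a fixed point.
\end{theorem}

For an action that is not effective, the theorem applies to the image of $G$ in the
homeomorphism group, so a subgroup of index at most $C$ still has a fixed point.

The {\it automizer} of a subgroup $A\leq G$ is $\Aut_G(A)=N_G(A)/C_G(A)$. We use Smith
theory to bound the automizers of abelian $p$-subgroups, and then apply a purely algebraic
result.

\begin{theorem}
\label{thm:algebra}
Given $r$ and $w$, there is a constant $C$ with the following property. Let $G$ be a finite
group in which every abelian subgroup $A$ of prime power order can be generated by $r$
elements and satisfies $|\Aut_G(A)|\leq w$. Then $G$ has an abelian subgroup of index at
most $C$.
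\end{theorem}

This leads to the next statement.

\begin{theorem}
\label{thm:with-t}
Let $X$ and $G$ be as in Theorem \ref{thm:main}, and suppose that $|\Aut_G(L)|\leq t$ for
every subgroup $L\leq G$ of prime order. Then the conclusion of Theorem \ref{thm:main}
holds with a constant depending only on $X$ and $t$.
\end{theorem}

Both theorems are proved in full from classical results. To obtain Theorem \ref{thm:main}
one only needs a value of $t$. For smooth actions this takes a few lines. For continuous
actions we quote it from \cite{CPS} (Theorem \ref{thm:CPS} below). The proof in \cite{M}
relies on the same result, and it is the one step that we neither reprove nor simplify.

\subsection{Jordan property}
A group is {\it Jordan} if its finite subgroups have abelian subgroups of uniformly bounded
index. In \cite{M} the abelian subgroup is found in two stages. A $p$-group with a fixed
point is first embedded in a general linear group, following Dotzel and Hamrick \cite{DH},
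so that Jordan's theorem applies to it. The passage from $p$-groups to all finite groups
then uses a reduction theorem of Mundet i Riera and Turull \cite{MT} or of Csik\'os, Pyber
and Szab\'o \cite{CPS}. Both reduction theorems depend on the classification of finite simple
groups, and the question of avoiding it is raised in \cite{CPS} and in \cite[\S 2]{Survey}.

Theorem \ref{thm:algebra} takes their place. Granting the classification, it follows easily
from the reduction theorem in \cite{CPS}; the case $w=1$ goes back to Zassenhaus \cite{Za}.
The final count in our proof (Lemma \ref{lemma:count}) is adapted from Jordan's original proof
of his theorem, for which see \cite{Breu}. Jordan argues by induction on the size of the
matrices. The main new point here is a substitute for that induction in an abstract group
(Lemmas \ref{lemma:regular} and \ref{lemma:flags}).

\subsection{Almost fixed point property}
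The fixed point in \cite{M} is obtained from an element of a $p$-group whose fixed set equals
that of a subgroup of bounded index. Such an element is found by means of the main theorem of
\cite{CMPS}, which bounds the number of stabilizers for arbitrary $p$-groups. We keep this idea,
and the way the primes are combined in \cite[Theorem 2.4]{M}. However, we need it only for abelian
groups, where there is a short direct proof. That proof borrows the bound on chains of fixed sets
from \cite{M8,M}, and the use of Borel's formula and equivariant cohomology to count stabilizers
from \cite{CMPS}.

If $X$ is compact and $\chi(X)\neq 0$, the elements acting trivially on $H_*(X;\QQ)$ form a
subgroup of bounded index by Minkowski's theorem, and they have fixed points by Lefschetz's theorem.
So the Jordan property and the almost fixed point property of such manifolds \cite{M} are also
independent of the classification.

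\subsection{Some tools}
\label{ss:tools}
Attaching an open collar to $\partial X$, on which $G$ acts through $\partial X$, changes neither
the homology nor the set of stabilizers. We therefore assume that $\partial X=\emptyset$.
When discussing $p$-groups we use Alexander--Spanier cohomology with coefficients in $\FF_p$.
Fix $b$ such that $\dim H^*(X;\FF_p)\leq b$ for all primes $p$.

Let $P$ be a finite $p$-group acting on $X$. We need the following classical facts; see
\cite[III.4.3, V.2.2, XIII.4.3]{Bo}, \cite[III.7, VII.1]{Br1} and \cite[V.16]{Br2}.
\begin{enumerate}
\item[(S1)] We have $\dim H^*(X^P)\leq b$, so $X^P$ has at most $b$ components. Each component
$F$ is an $\FF_p$-cohomology manifold, and $H^*(F,F\setminus\{x\})$ is one dimensional and lies in
degree $\dim F$ for $x\in F$. If $Q\leq P$, the component of $X^Q$ containing $F$ either equals $F$
or has larger dimension.
\item[(S2)] (Borel's formula.) Let $x\in X^P$, and for $Q\leq P$ let $d(Q)$ be the dimension of the
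component of $X^Q$ through $x$. If $K\lhd P$ and $P/K$ is elementary abelian, then
$$d(K)-d(P)=\sum_H\big(d(H)-d(P)\big),$$
where $H$ runs over the subgroups of index $p$ in $P$ that contain $K$.
\item[(S3)] Let a finite $p$-group $E$ act on a locally closed subset $Y\subseteq X$. There is a
spectral sequence $H^i(E;H^j(Y))\Rightarrow H_E^{i+j}(Y)$, and similarly for pairs. If $E$ acts
freely outside a closed invariant set $\Sigma\subseteq Y$, then $H^j_E(Y,\Sigma)=0$ for $j>n$.
If $E\simeq(\ZZ/p)^k$, then $\dim H^i(E;V)\leq\binom{k+i-1}{i}\dim V$, with equality for $V=\FF_p$.
\end{enumerate}

We write $G'$ for the commutator subgroup of $G$, and $A^{(e)}$ for the group of $e$-th powers of an
abelian group $A$. Besides the transfer and the basic facts on coprime action, we use the following
results on finite groups.
\begin{enumerate}
\item[(G1)] A maximal abelian normal subgroup of a nilpotent group is its own centralizer.
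\item[(G2)] (Chermak--Delgado \cite[1.41]{Is}.) A group with an abelian subgroup of index $k$ has a
characteristic abelian subgroup of index at most $k^2$.
\item[(G3)] (Burnside \cite[5.13, 5.18]{Is}.) If $P$ is an abelian Sylow $p$-subgroup of $G$, then
$P\cap G'\cap Z(N_G(P))=1$. If moreover $N_G(P)=C_G(P)$, then $G$ has a normal $p$-complement.
\item[(G4)] (Wielandt \cite{Wi}.) If $H$ is a nilpotent Hall $\pi$-subgroup, every $\pi$-subgroup lies
in a conjugate of $H$.
\item[(G5)] (\cite[5.4.10]{Go}.) A $p$-group with no normal subgroup isomorphic to $(\ZZ/p)^2$ has a
cyclic subgroup of index at most $2$.
\end{enumerate}

The last tool is used only in Subsection \ref{ss:proof-main}. It is the case of the groups
$\ZZ/p\rtimes\ZZ/k$ in \cite[Theorem 1.4]{CPS}. For these groups it comes from
\cite[Lemmas 5.3 and 6.1]{CPS}, which do not involve the classification.

\begin{theorem}[Csik\'os, Pyber, Szab\'o]
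\label{thm:CPS}
Let $X$ be a manifold with $H_*(X;\ZZ)$ finitely generated. There is a constant $t$ such that, whenever
a group $\ZZ/p\rtimes\ZZ/k$ with $p$ prime and $p\nmid k$ acts effectively on $X$, the image of $\ZZ/k$ in
$\Aut(\ZZ/p)$ has order at most $t$.
\end{theorem}

\subsection{Contents}
Section \ref{s:fixed} deals with fixed points of abelian groups, and Section \ref{s:automizers} bounds
their automizers. Section \ref{s:algebra} contains the group theory and is independent of the previous
two. The theorems are proved in Section \ref{s:proofs}.

\section{Almost fixed points of abelian groups}
\label{s:fixed}

In this section and the next, $X$ is as in Theorem \ref{thm:main}, all groups are finite groups of
homeomorphisms of $X$ or sections of them, and {\it bounded} means bounded in terms of $n$ and $b$.

Let $V$ be an elementary abelian $p$-group of homeomorphisms fixing a point $x$. Call a subgroup $H$ of
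index $p$ in $V$ a {\it weight} at $x$ if $d(H)>d(V)$. The weights depend only on the component of $X^V$
containing $x$.

\begin{lemma}
\label{lemma:weights}
There are at most $n$ weights at $x$, and their intersection is trivial. In particular, the rank of $V$
is at most the number of weights.
\end{lemma}
\begin{proof}
The first claim is (S2) for the trivial subgroup. If $K$ is the intersection of the weights, the sums in
(S2) for $K$ and for $1$ agree. Thus $d(K)=n$, and $X^K=X$ by (S1).
\end{proof}

The next lemma and its proof are essentially due to Mann and Su \cite{MS}.

\begin{lemma}
\label{lemma:rank}
There is a bounded $r\geq 2$ such that every finite abelian group of homeomorphisms of $X$ can be generated
by $r$ elements.
\end{lemma}
\begin{proof}
It suffices to treat an elementary abelian $p$-group $V$. Let $S\leq V$ be a maximal stabilizer. Its rank is
at most $n$ by Lemma \ref{lemma:weights}, and $V/S$ acts freely on $X^S$. The stabilizer
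$E\simeq(\ZZ/p)^k$ in $V/S$ of a component $Y$ of $X^S$ has index at most $b$. Since $H_E^{n+1}(Y)=0$, the
term $H^{n+1}(E;\FF_p)$ of the spectral sequence is killed by differentials coming from lower columns.
If $k\geq 1$ this gives $\binom{k+n}{n+1}\leq b\binom{k+n-1}{n}$, so $k\leq(n+1)b$.
\end{proof}

\begin{lemma}
\label{lemma:rank-two}
Let $K\lhd P$ be $p$-groups with $E=P/K\simeq(\ZZ/p)^2$, and let $Y=X^K$. At most $\beta=(2n+1)b$ of the
subgroups $L<E$ of order $p$ satisfy $Y^L\neq Y^E$.
\end{lemma}
\begin{proof}
By (S1) and (S2), each component of $Y^E$ is properly contained in a component of $Y^L$ for at most $n$
subgroups $L$. This accounts for at most $nb$ subgroups. For any other $L$ with $Y^L\neq Y^E$, the union
$Y_L$ of the components of $Y^L$ that miss $Y^E$ is nonempty.

The sets $Y_L$ are invariant, pairwise disjoint, and open and closed in $\Sigma=\bigcup_LY^L$. Since $L$ is
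a direct factor of $E$ acting trivially on $Y_L$, we have $H_E^n(Y_L)\neq 0$ when $Y_L\neq\emptyset$.
By (S3), the map $H^n_E(Y)\to H^n_E(\Sigma)$ is onto and $\dim H^n_E(Y)\leq(n+1)b$. So at most $(n+1)b$ of
the sets $Y_L$ are nonempty.
\end{proof}

\begin{theorem}
\label{thm:generic}
There is a bounded integer $e\geq 1$, independent of $p$, with the following property. Let $K\lhd P$ be
$p$-groups such that $A=P/K$ is abelian and generated by $r$ elements, and let $Y=X^K$. Then there is
$a\in A$ such that every point of $Y^a$ is fixed by $A^{(e)}$.
\end{theorem}
\begin{proof}
Suppose that $p\geq\beta$. If $A$ is not cyclic, it has a quotient $(\ZZ/p)^2$, which has $p+1>\beta$ subgroups
of order $p$. By Lemma \ref{lemma:rank-two}, some proper subgroup of $A$ has the same fixed set in $Y$ as $A$.
Repeating this we reach a cyclic group $\la a\ra$ with $Y^a=Y^A$.

Suppose that $p<\beta$. Give the fixed set of a $p$-group the size $\sum_F(b+1)^{\dim F}$, where $F$ runs over
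its components. By (S1) the size is at most $D=b(b+1)^n$, and it increases whenever passing to a subgroup
enlarges the fixed set. For $H\leq A$ let $\overline H$ be the pointwise stabilizer of $Y^H$, and call $H$
closed if $\overline H=H$. Distinct closed subgroups have distinct fixed sets, so a chain of closed subgroups
has at most $D$ strict inclusions.

Any closed subgroup $S$ can be reached from $\overline 1$ by steps $H\mapsto\overline{\la H,h\ra}$, where
$h\in S\setminus H$ and $h^p\in H$. There are at most $D$ steps, and fewer than $p^r$ possibilities for the coset
$hH$ at each of them. So there are at most $N=\beta^{rD}$ closed subgroups. Stabilizers are closed, hence those
of index greater than $N$ do not cover $A$. Choose $a$ outside their union. For $y\in Y^a$ we then have
$[A:A_y]\leq N$, so we may take $e=N!$.
\end{proof}

\begin{corollary}
\label{cor:abelian}
If a finite abelian group $A$ acts effectively on $X$ with the weak fixed point property, then $A^{(e)}$ has a
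fixed point.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:generic} to each Sylow subgroup $A_p$, with $K=1$, to get $a_p\in A_p$. A point fixed by
$\prod_pa_p$ is fixed by each $a_p$, and hence by each $A_p^{(e)}$.
\end{proof}

\begin{lemma}
\label{lemma:half}
If a finite abelian group $A$ acts effectively on $X$ and fixes a point $x$, then $A^{(2)}$ can be generated by
$[n/2]$ elements.
\end{lemma}
\begin{proof}
Let $V=\{v\in A^{(2)}\mid v^p=1\}$ for a prime $p$. By (S2) and Lemma \ref{lemma:weights}, it suffices to show
that $\delta=d(H)-d(V)$ is even for every weight $H$. Take $v\in V\setminus H$. Let $E\leq A$ be a cyclic group
containing $v$, of order $p$ if $p$ is odd and of order $4$ if $p=2$. It acts on the component $Y$ of $X^H$
through $x$, and freely outside $F=Y\cap X^V$.

By (S1) and (S3), $H_E^*(Y,Y\setminus\{x\})$ and $H_E^*(F,F\setminus\{x\})$ are free $H^*(E)$-modules of rank one,
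generated in degrees $d(H)$ and $d(V)$. The restriction map between them is bijective in large degrees, by (S3)
and the five lemma. It is multiplication by a class in $H^{\delta}(E)$, which therefore has nonzero square.
All classes of odd degree in $H^*(E)$ have square zero, so $\delta$ is even.
\end{proof}

\section{Automizers of abelian $p$-groups}
\label{s:automizers}

The following lemma replaces linearization. The induction through normal subgroups of rank two is a familiar
device in the representation theory of $p$-groups; compare \cite{DH}.

\begin{lemma}
\label{lemma:monomial}
Let $R$ be a $p$-group fixing $x\in X$. Let $K<L$ be normal subgroups of $R$ with $[L:K]=p$ and
$\delta=d(K)-d(L)>0$. Then there is $R_1\leq R$ with $[R:R_1]\leq 2\delta$ and $L\not\leq R_1'K$.
\end{lemma}
\begin{proof}
We use induction on $[R:K]$. If $R/K$ has a cyclic subgroup of index at most $2$, let $R_1$ be its preimage.
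Otherwise (G5) gives $E\lhd R$ with $E/K\simeq(\ZZ/p)^2$. We may assume that $L<E$: if not, replace $E/K$ by the
product of $L/K$ with a subgroup of order $p$ of $E/K$ that is central in $R/K$. By (S2),
$$\delta=\sum_{K<H<E,\ H\neq L}\big(d(H)-d(E)\big).$$
Choose a term $\delta_1=d(H)-d(E)>0$, and let $N=N_R(H)$. The conjugates of $H$ contribute equally to the sum, so
$[R:N]\delta_1\leq\delta$. The inductive hypothesis for $(N,H,E)$ gives $R_1\leq N$ with $[N:R_1]\leq2\delta_1$ and
$E\not\leq R_1'H$. Since $E=LH$, we have $L\not\leq R_1'K$.
\end{proof}

For the rest of this section, $G$ acts effectively on $X$ with the weak fixed point property. Put $f=2e^2$ and
$m=(f\cdot(2n)!)^2$.

\begin{lemma}
\label{lemma:commutator}
If $g,h\in G$ generate a $p$-group in which $c=[g,h]$ is central, then $c^m=1$.
\end{lemma}
\begin{proof}
Let $K=\la c^e\ra$ and $P=\la g^{2e},h^{2e},K\ra$. The group $P/K$ is abelian, and each of its elements is the class
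of $u^e$ for some $u=g^{2i}h^{2j}$. By Corollary \ref{cor:abelian} applied to $\la u,c\ra$, the element $u^e$ fixes a
point of $X^K$. Theorem \ref{thm:generic} now shows that $R=\la g^f,h^f\ra$ has a fixed point.

Suppose that $c^m\neq1$, and let $L$ be the subgroup of order $p$ of $\la c^m\ra\leq R'$. Then $0<d(1)-d(L)\leq n$.
Lemma \ref{lemma:monomial} gives $R_1\leq R$ of index at most $2n$ with $L\not\leq R_1'$. But $R_1$ contains the
$(2n)!$-th powers of $g^f$ and $h^f$, whose commutator is $c^m$. This is a contradiction.
\end{proof}

\begin{theorem}
\label{thm:automizers}
Suppose that $|\Aut_G(L)|\leq t$ for all $L\leq G$ of prime order. Then, for every abelian $p$-subgroup $A\leq G$, the
order of $\Gamma=\Aut_G(A)$ is bounded in terms of $n$, $b$ and $t$.
\end{theorem}
\begin{proof}
Suppose first that $p\nmid m$. A nonabelian $p$-group contains two elements with nontrivial central commutator, so all
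$p$-subgroups of $G$ are abelian by Lemma \ref{lemma:commutator}. Hence $p\nmid|\Gamma|$, and $\Gamma$ acts faithfully on
$V=\{a\in A\mid a^p=1\}$. By Corollary \ref{cor:abelian}, $X^V\neq\emptyset$. A subgroup of $N_G(A)$ of index at most
$b\cdot n!$ preserves a chosen component of $X^V$ and each of the weights along it. Let $k\leq n$ be the rank of $V$, and
choose $k$ of these weights with trivial intersection. Intersecting them $k-1$ at a time, we get $k$ invariant subgroups
of order $p$ that generate $V$. Thus $|\Gamma|\leq b\cdot n!\cdot t^n$.

Suppose now that $p\mid m$, so that $p$ is bounded. The additive group $\End A$ is generated by $r^2$ elements, so
$\Gamma_1=\Gamma\cap(1+p^2\End A)$ has bounded index in $\Gamma$. Let $\gamma=1+\delta\in\Gamma_1$, where $\delta$ has
additive order $p^k$. The binomial formula and induction on $j$ give
$$\gamma^{p^j}-1=p^j\delta u_j,$$
with $u_j$ a unit commuting with $\delta$. In particular $\gamma$ has $p$-power order. For $j=\lceil k/2\rceil$, the
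endomorphism $\epsilon=\gamma^{p^j}-1$ has square zero and additive order $p^{[k/2]}$.

Lift $\gamma^{p^j}$ to a $p$-element $h\in N_G(A)$. For each $a\in A$, the commutator $\epsilon(a)$ of $h$ and $a$ commutes
with both of them. So $m\epsilon=0$ by Lemma \ref{lemma:commutator}, and therefore $pm^2\delta=0$. This leaves at most
$(pm^2)^{r^2}$ possibilities for $\delta$.
\end{proof}

\section{Finite groups with small automizers}
\label{s:algebra}

In this section $G$ satisfies the hypotheses of Theorem \ref{thm:algebra}, which pass to subgroups, and {\it bounded} means
bounded in terms of $r$ and $w$. Every abelian subgroup of $G$ can be generated by $r$ elements. We call a prime {\it large}
if it exceeds $2w^2$, and we write $\alpha(L)$ for the least index of an abelian subgroup of $L$.

\begin{lemma}
\label{lemma:basic}
Let $L\leq G$.
\begin{enumerate}
\item There is a bounded $W$ such that $|\Aut_G(A)|\leq W$ for every abelian $A\leq G$.
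\item Every element of prime power order in $Z(L)\cap L'$ has order at most $w$.
\item If $p$ is large, the $p$-subgroups of $G$ are abelian, and they centralize every $q$-subgroup that they normalize,
for any prime $q\neq p$.
\item The number $\alpha(L)$ is bounded in terms of $r$, $w$ and $\alpha(L')$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (G1), every $p$-subgroup has a self-centralizing abelian normal subgroup, of index at most $w$.

(1) The group $\Aut_G(A)$ embeds in $\prod_p\Aut_G(A_p)$, so its exponent divides $w!$. Its Sylow subgroups are quotients of
subgroups of $G$ of prime power order, so they have order at most $w(w!)^r$. Only primes up to $w$ occur.

(2) Let $z$ be such an element, $P$ a Sylow subgroup of $L$ containing it, and $A$ a self-centralizing abelian normal subgroup
of $P$. The transfer $L\to A$ kills $L'$ and sends $z$ to $z^{[L:A]}$. So the order of $z$ divides $[P:A]$.

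(3) The first claim holds because $p>w$. By (G2), a $q$-subgroup $Q$ has a characteristic abelian subgroup $B$ of index at most
$w^2$. A $p$-element normalizing $Q$ acts trivially on $B$ and on $Q/B$, since $p>w^2$. Hence it centralizes $Q$.

(4) Take a characteristic abelian subgroup $B\leq L'$ of index at most $\alpha(L')^2$. The elements of $L$ acting trivially on
$B$ and on $L'/B$ form a nilpotent subgroup of index at most $W\cdot(\alpha(L')^2)!$. Apply (G1) and (1) to it.
\end{proof}

Let $g_p$ denote the $p$-part of $g\in G$. Say that $g$ is {\it generic at $p$} if $g_p$ lies in a Sylow $p$-subgroup $P$ with
$C_G(g_p)=C_G(P)$.

\begin{lemma}
\label{lemma:regular}
If $p$ is large, at least $|G|/2w$ elements of $G$ are generic at $p$.
\end{lemma}
\begin{proof}
Let $P$ be a Sylow $p$-subgroup. Each nontrivial element of $\Aut_G(P)$ fixes at most $|P|/p$ elements of $P$, so at least
$|P|/2$ elements $x\in P$ have trivial stabilizer. For such an $x$, (G3) gives $C_G(x)=R\rtimes P$ with $p\nmid|R|$. For each
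prime $q$, the group $P$ normalizes some Sylow $q$-subgroup of $R$, and centralizes it by Lemma \ref{lemma:basic}(3).
Thus $C_G(x)=P\times R=C_G(P)$.

The elements $xu$, with $x$ as above and $u\in R$, are generic at $p$, and there are at least $|C_G(P)|/2$ of them. Each of them
determines $P$, as the only Sylow $p$-subgroup of $C_G(x)$. Finally, $P$ has at least $|G|/(w|C_G(P)|)$ conjugates.
\end{proof}

\begin{lemma}
\label{lemma:flags}
Let $y_1,\dots,y_k\in G$ have prime power orders greater than $w!$. Put $L_0=G$ and $L_j=C_G(y_1,\dots,y_j)$. If
$y_j\in L_{j-1}'$ for every $j$, then $k$ is bounded.
\end{lemma}
\begin{proof}
The $y_j$ commute, and every subsequence satisfies the same hypothesis.

Suppose first that all the $y_j$ are $p$-elements for a single prime $p$. If $y_1^{n_1}\cdots y_k^{n_k}=1$, then each partial
product $y_1^{n_1}\cdots y_j^{n_j}$ lies in $Z(L_j)\cap L_j'$. By Lemma \ref{lemma:basic}(2) its order divides $w!$. The same is
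then true of each $y_j^{n_j}$, which forces $p\mid n_j$. So $\la y_1,\dots,y_k\ra$ has rank $k$, and $k\leq r$.

Thus each prime occurs at most $r$ times, and we may assume that the $y_j$ belong to distinct large primes $p_j$. By Lemma
\ref{lemma:regular} and averaging, some $g\in G$ is generic at $k/2w$ or more of these primes. Passing to a subsequence again,
we assume that $g$ is generic at all of them, with corresponding Sylow subgroups $P_j$. Since $g_{p_i}$ commutes with $g_{p_j}$,
it centralizes $P_j$, and so $P_j\leq C_G(g_{p_i})=C_G(P_i)$. Hence $H=P_1\cdots P_k$ is an abelian Hall subgroup. By (G4) we can
conjugate it so that $y_j\in P_j$ for all $j$.

Fix $j$ and let $L=L_{j-1}$, which contains $H$. As $1\neq y_j\in P_j\cap L'$, (G3) gives $u\in N_L(P_j)$ not commuting with $y_j$.
Both $H$ and $uHu^{-1}$ are Hall subgroups of $C_L(P_j)$. By (G4) we can multiply $u$ by an element of $C_L(P_j)$ so that it
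normalizes $H$. It follows that the groups $N_G(H)\cap L_j$, for $0\leq j\leq k$, decrease strictly. They all contain $C_G(H)$,
so $2^k\leq W$.
\end{proof}

\begin{lemma}
\label{lemma:count}
Let $L\leq G$ and $Z=Z(L)$. If $\alpha(C_L(x))\leq J$ for every $x\in L\setminus Z$, then $\alpha(L)$ is bounded in terms of $r$,
$w$ and $J$.
\end{lemma}
\begin{proof}
In this proof bounds may depend on $J$, and centralizers and normalizers are taken in $L$. Put $s=J!$ and $u_i=u^{s^i}$ for
$u\in L$. The hypothesis implies:
\begin{equation}
\label{eq:commute}
\text{if $x\notin Z$ and $u,v\in C(x)$, then $u_1$ and $v_1$ commute.}
\end{equation}
Call $u$ {\it long} if $u_4\notin Z$. For long $u,v$ write $u\sim v$ if $u_2$ and $v_2$ commute. This is an equivalence relation.
Indeed, if $u\sim v\sim z$, apply \eqref{eq:commute} in turn with $x=v_2$, $u_3$ and $z_4$. We find that $u_3$ commutes with $z_3$,
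then that $u_1$ commutes with $z_4$, and then that $u_2$ commutes with $z_1$. Also by \eqref{eq:commute}, all long elements of
$C(x)$ are equivalent when $x\notin Z$.

\smallskip
{\it Tori.} Each equivalence class $\mathcal C$ defines an abelian group $T$, generated by $Z$ and the elements $u_2$ with
$u\in\mathcal C$. Call $T$ a {\it torus} if it contains a long element. Its long elements then lie in $\mathcal C$, so $T$
determines $\mathcal C$.

The index $[N(T):T]$ is bounded. To see this, note that $[N(T):C(T)]\leq W$, and that $C(T)$ has an abelian subgroup $B\geq T$ of
index at most $J$. The elements of $B$ that are not long form a proper subgroup, so $B$ is generated by its long elements. These
lie in $\mathcal C$. Hence $B^{(s^2)}\leq T$, and $[B:T]\leq s^{2r}$.

\smallskip
{\it A partition of $L$.} For a torus $T$, let $S_T$ be the set of elements of $L\setminus Z$ that commute with some long element of
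$T$. The sets $S_T$ are pairwise disjoint, because the long elements of $C(x)$ lie in a single class. The set $S_T\cup Z$ is a union
of $c_T\geq1$ cosets of $T$.

Let $S$ consist of the elements of $L\setminus Z$ that lie in no $S_T$, and let $x\in S$. Every $u\in C(x)$ has $u_6\in Z$, for
otherwise $u_2$ would be a long element of a torus. Hence $[C(x):Z]\leq Js^{6r}$. The preimage in $L$ of the centralizer of $xZ$ in
$L/Z$ normalizes the abelian group $\la x,Z\ra$, so this centralizer has order at most $WJs^{6r}$. Since $S$ is the preimage of a union
of conjugacy classes of $L/Z$, the fraction $|S|/|L|$ has bounded denominator.

\smallskip
{\it The count.} Let $T_1,\dots,T_k$ represent the conjugacy classes of tori. Put $\nu=[L:Z]$ and $\nu_i=[N(T_i):Z]$. Dividing the
partition by $|L|$ gives
$$1=\frac1\nu+\frac{|S|}{|L|}+\sum_{i=1}^k\left(\frac{c_{T_i}}{[N(T_i):T_i]}-\frac1{\nu_i}\right).$$
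The $i$-th summand is at least $1/(2[N(T_i):T_i])$, so $k$ is bounded. Moreover, for some bounded integer $D\geq1$,
$$\frac1{\nu_1}+\dots+\frac1{\nu_k}-\frac1\nu\in\frac1D\,\ZZ.$$
If some $\nu_i$ equals $\nu$, then $T_i$ has bounded index in $L$ and we are done. Otherwise we may assume that
$\nu_1\leq\dots\leq\nu_k<\nu$. For each $j$, the number $\sum_{i\geq j}1/\nu_i-1/\nu$ is positive, is at most $k/\nu_j$, and is an
integer multiple of $1/(D\nu_1\cdots\nu_{j-1})$. Thus $\nu_j\leq kD\nu_1\cdots\nu_{j-1}$, and all the $\nu_j$ are bounded. Finally
$1/\nu$ is a multiple of $1/(D\nu_1\cdots\nu_k)$, so $\nu$ is bounded.
\end{proof}

\section{Proofs of the theorems}
\label{s:proofs}

\subsection{Proof of Theorem \ref{thm:algebra}}
Consider the chains $G=G_0\geq G_1\geq\dots\geq G_k$ in which
$$G_i=C_{G_{i-1}'}(x_i)\quad\text{for some }x_i\in G_{i-1}'\setminus Z(G_{i-1}').$$
We claim that $k$ is bounded. The $x_i$ commute, and $x_i\notin\la x_1,\dots,x_{i-1}\ra$ because the latter group centralizes
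$G_{i-1}$. So any $\ell$ consecutive terms $x_i$ generate an abelian group of order at least $2^\ell$. Fix the least $\ell$ with
$2^\ell>((w!)!)^r$. Such a group then contains an element of prime power order greater than $w!$.

Cut the sequence $(x_i)$ into blocks of length $\ell$, and choose such an element $y_j$ in the group generated by the $j$-th block.
Then $y_j\in G_{(j-1)\ell}'$, and $G_{(j-1)\ell}$ centralizes $y_1,\dots,y_{j-1}$. Lemma \ref{lemma:flags} bounds the number of blocks,
which proves the claim.

We now bound $\alpha(G_k)$, for all chains, by descending induction on $k$. The centralizers of the noncentral elements of $G_k'$, if
there are any, are the last terms of chains of length $k+1$. So Lemma \ref{lemma:count} bounds $\alpha(G_k')$, and Lemma
\ref{lemma:basic}(4) bounds $\alpha(G_k)$. The case $k=0$ is the theorem. \qed

\subsection{Proof of Theorem \ref{thm:with-t}}
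By Lemma \ref{lemma:rank} and Theorem \ref{thm:automizers}, $G$ satisfies the hypotheses of Theorem \ref{thm:algebra} with $r$ and $w$
depending only on $n$, $b$ and $t$. Let $A\leq G$ be the resulting abelian subgroup. By Corollary \ref{cor:abelian}, $A^{(e)}$ has a
fixed point. By Lemma \ref{lemma:half}, its subgroup $A^{(2e)}$ can be generated by $[n/2]$ elements. Since $[A:A^{(2e)}]\leq(2e)^r$,
the group $A^{(2e)}$ has all the required properties. \qed

\subsection{Proof of Theorem \ref{thm:main}}
\label{ss:proof-main}
Let $L\leq G$ have prime order $p$. The group $\Aut_G(L)$ is cyclic of order prime to $p$, so it is generated by the image of some
$h\in N_G(L)$ of order prime to $p$. Theorem \ref{thm:CPS}, applied to $L\rtimes\la h\ra$, gives $|\Aut_G(L)|\leq t$. Now apply Theorem
\ref{thm:with-t}. \qed

\medskip
For smooth actions Theorem \ref{thm:CPS} can be bypassed. Let $F$ be a component of the nonempty set $X^L$. Its stabilizer in $N_G(L)$ has
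index at most $b$. The representation of $L$ on $T_xX$ is nontrivial, and up to isomorphism it does not depend on $x\in F$. So the
stabilizer permutes the nontrivial complex characters of $L$ that occur in it, of which there are at most $n$. As $\Aut(L)$ acts freely on
nontrivial characters, $|\Aut_G(L)|\leq nb$.

The usual cohomological version of this argument needs integral local orientations of $F$. For a continuous action Smith theory provides
them only modulo $p$, and we do not know how to get around this with the methods used here. That is why Theorem \ref{thm:CPS} is quoted.

\end{document}
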